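\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bdT}{\mathbf{T}}
\newcommand{\bdH}{\mathbf{H}}
\newcommand{\bdK}{\mathbf{K}}
\newcommand{\bdC}{\mathbf{C}}
\newcommand{\bdR}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RD}{\mathrm{RapDec}(R)}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

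\title[Oscillatory integral operators: a short proof]{Oscillatory integral operators of arbitrary signature: a short proof via weighted $L^2$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballesta-Yag\"ue, Hickman and Roy showed that a Kakeya maximal estimate for the curved tubes of a H\"ormander-type phase implies an $L^p\to L^q$ bound for the associated oscillatory integral operator, with exponents depending on the signature. We give a short proof of their theorem, with the same exponents. Refined decoupling is replaced by a weighted $L^2$ inequality, which we derive directly from the Bourgain--Demeter theorem for quadrics and H\"older's inequality. The argument then has to follow only one statistic, the number of cubes met by a tube.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Oscillatory integral operators}

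This note gives a short proof of the main theorem of Ballesta-Yag\"ue, Hickman and Roy \cite{BHR}. We keep their terminology, which we summarise first.

Let $n\geq 2$ and let $\B^m_\rho\subset\R^m$ be the closed ball of radius $\rho$ about $0$. Put $\D^n_\rho\coloneqq\B^{n-1}_\rho\times\B^1_\rho\times\B^{n-1}_\rho$, dropping the subscript if $\rho=1$. Points of $\D^n$ are written $(z;y)$ with $z=(x,t)$.

\begin{definition}
A real function $\phi\in C^\infty(\D^n)$ is a \textit{H\"ormander-type phase} if the following hold at every point $(z;y_0)\in\D^n$.
\begin{enumerate}
\item[H1)] The matrix $\partial^2_{yx}\phi(z;y_0)$ is invertible.
\item[H2)] If $G(z;y_0)$ is a unit vector spanning the kernel of the $(n-1)\times n$ matrix $\partial^2_{yz}\phi(z;y_0)$, then $\partial^2_{yy}\langle\partial_z\phi(z;y),G(z;y_0)\rangle|_{y=y_0}$ is invertible.
\end{enumerate}
If the last matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues, then $\sigma\coloneqq|\sigma_+-\sigma_-|$ does not depend on the point, and is called the \textit{signature} of $\phi$.
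\end{definition}

For $a\in C_c^\infty(\D^n)$ and $\lambda\geq1$, set $\phi^\lambda(z;y)\coloneqq\lambda\phi(z/\lambda;y)$, $a^\lambda(z;y)\coloneqq a(z/\lambda;y)$ and
\[
H^\lambda[\phi;a]f(z)\coloneqq\int_{\B^{n-1}}e^{i\phi^\lambda(z;y)}a^\lambda(z;y)f(y)\,\ud y.
\]

\begin{definition}
We say $\bdH_{p\to q}(\phi)$ holds if there is a $\rho=\rho(\phi)>0$ such that, for each $a\in C_c^\infty(\D^n_\rho)$ and $\eps>0$,
\[
\|H^\lambda[\phi;a]f\|_{L^q(B_R)}\leq C_{\phi,a,\eps}R^\eps\|f\|_{L^p(\B^{n-1})}
\]
whenever $1\leq R\leq\lambda$, $B_R$ is a ball of radius $R$ and $f\in C_c^\infty(\B^{n-1})$.
\end{definition}

\subsection{Universal estimates}

The study of these operators goes back to H\"ormander \cite{Hormander}. For odd $n$, Hickman and Iliopoulou \cite{HI} proved that every phase of signature $\sigma$ satisfies $\bdH_{q\to q}(\phi)$ for
\[
q\geq q_{n,\sigma}\coloneqq 2\cdot\frac{2n+\sigma+2}{2n+\sigma-2}.
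\]
The extreme cases $\sigma=0$ and $\sigma=n-1$ are due to Stein \cite{Stein} and to Guth, Hickman and Iliopoulou \cite{GHI}. Examples originating in \cite{BourgainOsc} show that this range cannot be enlarged for all phases at once. To do better for a given phase, as in \cite{BourgainOsc,CGGHIW}, one needs to know something about the overlap of its tubes.

\subsection{Geometric maximal functions}

Take $1\leq R\leq\lambda$ and a centre $z_B=(x_B,t_B)$. For $y\in R^{-1/2}\Z^{n-1}\cap\B^{n-1}$ and $\omega\in R^{1/2}\Z^{n-1}$, let
\begin{equation}\label{eq:thin}
T^\circ_{y,\omega}\coloneqq\big\{z:\ |t-t_B|<2R,\ \ |\partial_y\phi^\lambda(z;y)-\partial_y\phi^\lambda(z_B;y)-\omega|<R^{1/2}\big\}.
\end{equation}
These are the $R$-tubes of \cite{BHR}, translated by $z_B$. A family of them is \textit{direction-separated} if no two members have the same $y$.

\begin{definition}
We say $\bdK^*_{s\to s}(\phi;\beta)$ holds if, for each $\eps>0$,
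\begin{equation}\label{eq:kakeya}
\Big\|\sum_{T^\circ\in\T^\circ}\chi_{T^\circ}\Big\|_{L^s(\R^n)}\leq C_{\phi,\eps}R^{(n+1)/(2s)+\beta/2+\eps}(\#\T^\circ)^{1/s}
\end{equation}
for all $1\leq R\leq\lambda$, all centres $z_B$ and all direction-separated families $\T^\circ$.
\end{definition}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 1.9]{BHR}}]\label{thm:main}
Let $\phi\colon\D^n\to\R$ be a H\"ormander-type phase of signature $\sigma$, let $1\leq s\leq\frac{n+1}{n-1}$ and let $\beta\geq0$. Put
\[
N\coloneqq n+\sigma+3,\quad \mu\coloneqq1+\frac{\beta s}{2},\quad \nu\coloneqq\frac{(n-1)(s-1)}{4},\quad \Delta\coloneqq N(\mu-\nu)+n-1,
\]
and define $p$ and $q$ by
\begin{equation}\label{eq:pq}
\frac12-\frac1p=\frac{\mu}{\Delta},\qquad \frac12-\frac1q=\frac{2(\mu-\nu)}{\Delta}.
\end{equation}
If $\bdK^*_{s\to s}(\phi;\beta)$ holds, then so does $\bdH_{p\to q}(\phi)$.
\end{theorem}

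In \S\ref{subsec:numerology} we check that these are the exponents of \cite{BHR}. The theorem is stated there for odd $n\geq3$; the parity of $n$ is not used below. For $s=1$ and $\beta=0$ the hypothesis is trivial and $q=q_{n,\sigma}$. The applications, to sharp off-diagonal estimates and to bounds below $q_{n,\sigma}$, are \cite[Corollaries 1.10 and 1.11]{BHR}, and we do not revisit them.

\subsection{Proof strategy}

The proof in \cite{BHR} follows the scheme of Wang and Wu \cite{WW}, which Gao, Wu and Xi \cite{GWX} had applied to positive-definite phases. It combines refined decoupling, an $L^2$ bound, incidence estimates and induction-on-scale. Refined decoupling is sensitive to the number of tubes through a cube, whereas the $L^2$ bound is sensitive to the number of cubes along a tube. To use the two together, \cite{BHR} performs five rounds of pigeonholing, constructs a two-ends shading and discards the cubes of high multiplicity. The outcome is a restricted-type bound, which is then upgraded by real interpolation. The refined decoupling inequality itself \cite[Theorem 3.4]{BHR} rests on a theorem of Schippa \cite{Schippa}, and for its proof the reader is referred to analogous arguments in the literature.

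We keep the Wang--Wu scheme, but need none of these steps. There are three changes.

\begin{enumerate}[1)]
\item \textit{A weighted inequality in place of refined decoupling.} We show that, up to small losses, any sum of wave packets satisfies
\begin{equation}\label{eq:intro}
\int\Big|\sum_TH^\lambda[\phi;a]f_T\Big|^2w\lessapprox\sum_T\|f_T\|_2^2\,\|w\|_{L^{N/4}(T)}.
\end{equation}
For extension operators of strictly convex hypersurfaces, inequalities of this type are due to Carbery, Iliopoulou and Wang \cite{CIW}; see \cite{CLPY,KW} for other settings and \cite{Wu} for other uses of weighted $L^2$ bounds in $L^p$ problems. In \cite{CIW} they are deduced from the refined decoupling theorem of \cite{GIOW} (also found by Du and Zhang), and shown to be equivalent to it. Our observation is that the weighted form is the easier one to prove. As in \cite{GIOW}, we apply ordinary decoupling at many scales, but H\"older's inequality carries the weight from each scale to the next, so nothing has to be pigeonholed. Each step takes place on a box where the phase is essentially quadratic, a device that goes back to Pramanik and Seeger \cite{PS} (see \cite{BHS,Schippa,GGM} for variable coefficients).

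\item \textit{A direct two-ends splitting.} Each tube is assigned to the large cube in which it meets the most small cubes, as in the bilinear arguments of Wolff \cite{Wolff} and Tao \cite{Tao}. Near that cube we use induction. Elsewhere the tube has two ends automatically.

\item \textit{Counting directions.} Both \eqref{eq:intro} and the $L^2$ bound depend only on the number of cubes along a tube. The geometry therefore only has to bound the number of directions of tubes that meet many cubes. H\"older's inequality converts this count straight into the strong $L^p$ norm.
\end{enumerate}

Two results are quoted without proof: the Bourgain--Demeter decoupling theorem for quadrics and H\"ormander's $L^2$ estimate. They are stated as Theorem~\ref{thm:BD} and \eqref{eq:hormander}. No result of \cite{BHR} is used.

\subsection{Numerology}\label{subsec:numerology}

Define
\[
r\coloneqq\frac{2N}{N-4},\qquad \kappa\coloneqq\frac N4,\qquad d\coloneqq\frac{n-1-\sigma}{2N},\qquad \vartheta\coloneqq\frac{N(\mu-\nu)}{\Delta}.
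\]
Since $0\leq2\nu\leq1\leq\mu$, we have $0<\vartheta<1$. Also
\begin{equation}\label{eq:num1}
\frac2r+\frac1\kappa=1,\qquad \frac{n+1}{r}-\frac{n-1}{2}=-2d,\qquad \frac1q=\frac{1-\vartheta}{2}+\frac{\vartheta}{r}.
\end{equation}
The numbers $b_1\coloneqq(2\mu-4\nu)/\Delta$ and $b_2\coloneqq4\nu/\Delta=(s-1)(1-\vartheta)$ are nonnegative, and
\begin{equation}\label{eq:num2}
b_1+b_2=1-\frac2p,\qquad 2b_1+b_2=1-\frac2q,\qquad \mu(1-\vartheta)=\frac{n-1}{2}\Big(1-\frac2p\Big).
\end{equation}
In particular $2<p\leq q<r$.

In the notation of \cite[\S1.6]{BHR} one has $1-A(s,\beta)=\mu-\nu$, and therefore $t_{n,\sigma}(s,\beta)=\vartheta$ and $B(s,\beta)=\nu/(\mu-\nu)$. It follows that
\[
\frac12-\frac1{q_{n,\sigma}(s,\beta)}=\frac{2\vartheta}{N},\qquad \frac12-\frac1{p_{n,\sigma}(s,\beta)}=\frac{\vartheta(1+B(s,\beta))}{N},
\]
in agreement with \eqref{eq:pq}.

\subsection*{AI Declaration} This note was written by an AI system.

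\section{Notation and general preliminaries}\label{sec:notation}

\subsubsection*{Parameters}
Fix $\phi$, $s$ and $\beta$ as in Theorem~\ref{thm:main}, a small $\rho=\rho(\phi)>0$ and $a\in C_c^\infty(\D^n_\rho)$. Write $H\coloneqq H^\lambda[\phi;a]$, and note that $Hf$ is defined for all $f\in L^2(\R^{n-1})$ and depends only on $f\chi_{\B^{n-1}_\rho}$. Let $0<\delta\leq1/100$. Unless we say otherwise, $R\leq\rho\lambda$ is a power of $4$ that is large in terms of $\phi$ and $\delta$, and $K$ is the power of $2$ with $R^\delta\leq K<2R^\delta$.

\subsubsection*{Asymptotic notation}
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $n,\phi,a,s,\beta,\delta$ and on the order of any derivative or decay involved. Those in $O(\rho)$ depend only on $n$ and $\phi$. We write $X\lessapprox Y$ if $X\lesssim K^CY$ with $C$ depending \textit{only on $n$}. The symbol $\RD$ stands for a quantity that is $O(R^{-j})$ for every $j$.

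\subsubsection*{Cubes and caps}
An \textit{$\ell$-cube} is a half-open dyadic cube of side $\ell$, and $mQ$ is the concentric $m$-fold dilate of $Q$. Let $\Theta(\ell)$ be the set of $\ell$-cubes in $\R^{n-1}$ that meet $\B^{n-1}_\rho$. We call these \textit{caps}, and write $\tau=y_\tau+[0,\ell)^{n-1}$. The letter $\theta$ is kept for caps of side $R^{-1/2}$.

\subsubsection*{Localisation}
Fix an $R$-cube $B\subset\R^n$, with centre $z_B$, that meets $\B^{n-1}_{\rho\lambda}\times\B^1_{\rho\lambda}$. On any other $R$-cube $Hf$ vanishes. Then $z/\lambda=O(\rho)$ for $z\in3B$. The phase $\Phi(z;y)\coloneqq\phi^\lambda(z;y)-\phi^\lambda(z_B;y)$ and the amplitude satisfy
\begin{equation}\label{eq:derivs}
|\partial_z^\alpha\partial_y^\gamma\Phi|\lesssim R^{1-|\alpha|},\qquad |\partial_z^\alpha\partial_y^\gamma a^\lambda|\lesssim R^{-|\alpha|}\qquad\text{on }3B\times\B^{n-1}_{2\rho}
\end{equation}
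for all multi-indices $\alpha,\gamma$. For $y\in\B^{n-1}_{2\rho}$, consider the map
\[
\Gamma_y(z)\coloneqq(\partial_y\Phi(z;y),t),\qquad z=(x,t)\in3B.
\]
By H1), its differential is within $O(\rho)$ of a fixed invertible matrix. So $\Gamma_y$ is a diffeomorphism with $|\Gamma_y(z)-\Gamma_y(z')|\sim|z-z'|$, and its image contains the $cR$-neighbourhood of $\Gamma_y(2B)$ for some $c\sim1$. By \eqref{eq:derivs}, $|\partial^\alpha\Gamma_y^{-1}|\lesssim R^{1-|\alpha|}$ for $|\alpha|\geq1$, and
\begin{equation}\label{eq:changey}
|\partial_y\Phi(z;y')-\partial_y\Phi(z';y')|\lesssim|\partial_y\Phi(z;y)-\partial_y\Phi(z';y)|+|y-y'|\,|z-z'|.
\end{equation}

\subsubsection*{Tubes}
For $\theta\in\Theta(R^{-1/2})$ and $\omega\in R^{1/2}\Z^{n-1}$, let
\[
T_{\theta,\omega}\coloneqq\{z\in2B:|\partial_y\Phi(z;y_\theta)-\omega|\leq KR^{1/2}\}.
\]
We identify a tube $T=T_{\theta,\omega}$ with its label, and call $\theta(T)\coloneqq\theta$ its \textit{direction}. Let $\bdT$ be the set of all tubes. Each has measure $\lessapprox R^{(n+1)/2}$, and each point lies in $\lessapprox1$ tubes of a given direction.

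\section{Analytic preliminaries}

\subsection{Wave packet decomposition}

Let $f\in L^2(\R^{n-1})$ be supported in $\B^{n-1}_\rho$. Fix $\psi\in C_c^\infty((-1,2)^{n-1})$ equal to $1$ on $[0,1]^{n-1}$. For each $\theta$, expand $e^{i\phi^\lambda(z_B;y)}f(y)\chi_\theta(y)$ as a Fourier series $\sum_{\omega\in R^{1/2}\Z^{n-1}}c_{\theta,\omega}e^{-i\omega\cdot y}$ on the cube $2\pi\theta$. For $T=T_{\theta,\omega}$, put
\[
f_T(y)\coloneqq c_{\theta,\omega}\,e^{-i\phi^\lambda(z_B;y)-i\omega\cdot y}\,\psi(R^{1/2}(y-y_\theta)),
\]
and for $\T\subseteq\bdT$ put $f_\T\coloneqq\sum_{T\in\T}f_T$. Then $f=f_{\bdT}$, and $f_T$ is supported in $3\theta(T)$. Parseval's identity and the bounded overlap of the cubes $3\theta$ give
\begin{equation}\label{eq:orth}
\sum_{T:\,\theta(T)=\theta}\|f_T\|_2^2\sim\|f\|_{L^2(\theta)}^2,\qquad \|f_\T\|_2^2\lesssim\sum_{T\in\T}\|f_T\|_2^2.
\end{equation}

The phase in the integral defining $Hf_T(z)$ is $\Phi(z;y)-\omega\cdot y$. After the substitution $y=y_\theta+R^{-1/2}\eta$, its $\eta$-derivatives of order at least two are $O(1)$ by \eqref{eq:derivs}. Integration by parts yields, for $z\in2B$ and all $j\geq0$,
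\begin{equation}\label{eq:decay}
|Hf_T(z)|\lesssim R^{-(n-1)/4}\|f_T\|_2\big(1+R^{-1/2}|\partial_y\Phi(z;y_\theta)-\omega|\big)^{-j}.
\end{equation}
In particular, for $z\in2B$,
\begin{equation}\label{eq:tails}
\sum_{(\theta,\omega):\ |\partial_y\Phi(z;y_\theta)-\omega|\geq KR^{1/2}/2}|Hf_{T_{\theta,\omega}}(z)|\leq\RD\|f\|_2.
\end{equation}
This sum includes every tube that does not contain $z$.

Finally, H\"ormander's $L^2$ estimate \cite{Hormander}, which needs only H1), states after rescaling that
\begin{equation}\label{eq:hormander}
\|Hg(\,\cdot\,,t)\|_{L^2(\R^{n-1})}\lesssim\|g\|_2\qquad\text{uniformly in $t$ and $\lambda$.}
\end{equation}

\subsection{Decoupling on a curved box}

\begin{theorem}[{Bourgain--Demeter \cite[Theorem 1.2]{BD}}]\label{thm:BD}
Let $A$ be a real symmetric $(n-1)\times(n-1)$ matrix of signature $\sigma$ with $\|A\|+\|A^{-1}\|\lesssim1$. For each $K^{-1}$-cube $I\subset[0,1)^{n-1}$, let $F_I\in L^r(\R^n)$ have Fourier support in the $K^{-2}$-neighbourhood of $\{(\eta,\frac12\langle A\eta,\eta\rangle):\eta\in3I\}$. Then
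\[
\Big\|\sum_IF_I\Big\|_{L^r(\R^n)}^2\lesssim K^{4d+\delta}\sum_I\|F_I\|_{L^r(\R^n)}^2.
\]
\end{theorem}

This is the critical exponent in \cite{BD}, with $d(\upsilon)=(n-1-\sigma)/2$. The theorem is stated there for a diagonal form and for Fourier projections to boxes. A bounded linear change of variables makes $A$ diagonal with entries $\pm1$. Each of our supports then meets $O(1)$ of those boxes, and conversely.

Let $\ell$ be dyadic with
\begin{equation}\label{eq:range}
K^3R^{-1/2}\leq\ell\leq K^{-3},
\end{equation}
and let $\tau\in\Theta(\ell)$. Define $\Lambda_\tau(z)\coloneqq(\ell\,\partial_y\Phi(z;y_\tau),\ell^2t)$ on $3B$. A \textit{$\tau$-box} $P$ is the preimage under $\Lambda_\tau$ of a $K^3$-cube, and $mP$ denotes the preimage of the $m$-fold dilate of that cube. Let $\cP_\tau$ be the set of $\tau$-boxes with $3P\cap B\neq\varnothing$. These boxes cover $B$, and the sets $5P$ overlap boundedly.

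Let $P\in\cP_\tau$. The bi-Lipschitz property of $\Gamma_{y_\tau}$ and \eqref{eq:changey} show that
\begin{equation}\label{eq:box}
|z-z'|\lesssim K^3\ell^{-2},\qquad |\partial_y\Phi(z;y)-\partial_y\Phi(z';y)|\lesssim K^3\ell^{-1}\qquad\text{for }z,z'\in5P,\ y\in\tau.
\end{equation}
As $K^3\ell^{-2}\leq K^{-3}R$, we have $5P\subset2B$, and $\Lambda_\tau$ maps $5P$ onto the whole dilated cube.

\begin{lemma}\label{lem:local}
Let $\tau$ and $P$ be as above. For each $\tau'\in\Theta(\ell/K)$ with $\tau'\subset\tau$, let $g_{\tau'}\in L^2$ be supported in $3\tau'$. Then
\[
\Big\|\sum_{\tau'}Hg_{\tau'}\Big\|_{L^r(3P)}^2\lesssim K^{4d+\delta}\sum_{\tau'}\|Hg_{\tau'}\|_{L^r(5P)}^2+\RD\sum_{\tau'}\|g_{\tau'}\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $z_0\in P$ correspond to the centre of the cube defining $P$. On $5P\times3\tau$ we use the coordinates
\[
(u,v)\coloneqq\Lambda_\tau(z)-\Lambda_\tau(z_0)\in\R^{n-1}\times\R,\qquad y=y_\tau+\ell\eta.
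\]
Thus $|(u,v)|\lesssim K^3$ and $|\eta|\lesssim1$, and the Jacobian of $z\mapsto(u,v)$ is $\sim\ell^{n+1}$. Put $\Psi(z;y)\coloneqq\Phi(z;y)-\Phi(z_0;y)$ and $h(u,v;y)\coloneqq\ell^2\partial^2_{yy}\Psi(z;y)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\Psi(z;y)=\Psi(z;y_\tau)+u\cdot\eta+\int_0^1(1-\xi)\big\langle h(u,v;y_\tau+\xi\ell\eta)\eta,\eta\big\rangle\,\ud\xi.
\end{equation}

Let $A\coloneqq\partial_vh(0,0;y_\tau)$. Then $A=\partial^2_{yy}\langle\partial_z\phi(z_0/\lambda;y),e\rangle|_{y=y_\tau}$, where $e\coloneqq\ell^2\partial_vz(0,0)$. The vector $e$ has last entry $1$ and length $O(1)$. It is tangent to a level curve of $\partial_y\Phi(\,\cdot\,;y_\tau)$, so it is parallel to $G(z_0/\lambda;y_\tau)$. By H2), $A$ satisfies the hypotheses of Theorem~\ref{thm:BD}.

By \eqref{eq:derivs}, the bounds on $\Gamma_{y_\tau}^{-1}$ and the chain rule,
\[
|\partial_uh|\lesssim\ell,\qquad |\partial_y\partial_vh|\lesssim1,\qquad |\partial_{u,v}^\alpha h|\lesssim(\ell^2R)^{1-|\alpha|}\quad\text{for }|\alpha|\geq2.
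\]
By \eqref{eq:range}, $\ell\leq K^{-3}$ and $\ell^2R\geq K^6$. Hence $|\partial_vh-A|\lesssim\ell+K^3K^{-6}\lesssim K^{-3}$. Since $h(0,0;y)=0$, we conclude that
\begin{equation}\label{eq:quadratic}
|\partial_{u,v}^\alpha(h-vA)|\lesssim K^{-3|\alpha|}\qquad\text{for all }\alpha,\text{ including }\alpha=0.
\end{equation}
The amplitude $a^\lambda$ obeys the same bounds, by \eqref{eq:derivs}.

Choose a smooth $\zeta(u,v)$ with $\chi_{3P}\leq\zeta\leq\chi_{5P}$ and $|\partial^\alpha\zeta|\lesssim K^{-3|\alpha|}$. By \eqref{eq:taylor} and \eqref{eq:quadratic},
\begin{equation}\label{eq:model}
\zeta\,e^{-i\Psi(z;y_\tau)}Hg_{\tau'}(z)=\int e^{i(u\cdot\eta+\frac v2\langle A\eta,\eta\rangle)}\,b(u,v;\eta)\,\tilde g_{\tau'}(\eta)\,\ud\eta.
\end{equation}
Here $\tilde g_{\tau'}(\eta)\coloneqq\ell^{n-1}e^{i\phi^\lambda(z_0;y)}g_{\tau'}(y)$, and $b(\,\cdot\,;\eta)$ is supported in $|(u,v)|\lesssim K^3$ and satisfies $|\partial_{u,v}^\alpha b|\lesssim K^{-3|\alpha|}$. The Fourier transform of $b(\,\cdot\,;\eta)$ is therefore $O(K^{3n}(1+K^3|\cdot|)^{-j})$ for every $j$.

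Truncate this Fourier transform to the ball of radius $K^{-2}$. By the Hausdorff--Young and Minkowski inequalities, this changes \eqref{eq:model} by $\RD\|g_{\tau'}\|_1$ in $L^r(\R^n)$. The truncated functions have the Fourier supports required in Theorem~\ref{thm:BD}. Apply that theorem, undo the truncation and return to the variable $z$.
\end{proof}

\subsection{A weighted \texorpdfstring{$L^2$}{L2} inequality}

\begin{theorem}\label{thm:weighted}
If $\T\subseteq\bdT$ and $w\geq0$ is supported in $B$, then
\[
\int_B|Hf_\T|^2w\lessapprox\sum_{T\in\T}\|f_T\|_2^2\,\|w\|_{L^\kappa(T)}+\RD\|f\|_2^2\|w\|_\kappa.
\]
\end{theorem}

\begin{proof}
Normalise $\|f\|_2=\|w\|_\kappa=1$. For a cap $\tau$, let $F_\tau$ be the sum of the $Hf_T$ with $T\in\T$ and $\theta(T)\subset\tau$. For $\ell$ as in \eqref{eq:range}, define
\[
S(\ell)\coloneqq\sum_{\tau\in\Theta(\ell)}\sum_{P\in\cP_\tau}\|F_\tau\|_{L^r(3P)}^2\|w\|_{L^\kappa(3P)}.
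\]
This sum has $R^{O(1)}$ terms. We shall use the following fact twice. If sets $E_i\subset E$ overlap boundedly, then H\"older's inequality and $2/r+1/\kappa=1$ give
\begin{equation}\label{eq:holder}
\sum_i\|F\|_{L^r(E_i)}^2\|w\|_{L^\kappa(E_i)}\lesssim\|F\|_{L^r(E)}^2\|w\|_{L^\kappa(E)}.
\end{equation}

Let $\ell_j\coloneqq K^{3+j}R^{-1/2}$, and let $J$ be the largest integer with $\ell_J\leq K^{-3}$. Then $K^J\leq R^{1/2}$ and $J\leq1/\delta$.

\medskip\noindent\textit{The largest scale.} Since $\ell_J>K^{-4}$, we have $\#\Theta(\ell_J)\lessapprox1$. Cauchy--Schwarz in $\tau$, followed by H\"older's inequality on each box, gives
\begin{equation}\label{eq:top}
\int_B|Hf_\T|^2w\lessapprox S(\ell_J).
\end{equation}

\noindent\textit{From one scale to the next.} Let $1\leq j\leq J$. By Lemma~\ref{lem:local},
\[
S(\ell_j)\lesssim K^{4d+\delta}\sum_{\tau\in\Theta(\ell_j)}\ \sum_{\substack{\tau'\in\Theta(\ell_{j-1})\\ \tau'\subset\tau}}\ \sum_{P\in\cP_\tau}\|F_{\tau'}\|_{L^r(5P)}^2\|w\|_{L^\kappa(5P)}+\RD.
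\]
Fix $\tau'\subset\tau$. By \eqref{eq:box} with $y=y_{\tau'}$, each set $\Lambda_{\tau'}(5P)$ has diameter $O(K^2)$, which is much less than $K^3$. So if $P'\in\cP_{\tau'}$ contains a point of $3P\cap B$, then $5P\subset3P'$. Choose such a $P'$ for each $P$, group the boxes $P$ accordingly and apply \eqref{eq:holder} to each group. This gives
\[
S(\ell_j)\lesssim K^{4d+\delta}S(\ell_{j-1})+\RD.
\]
Applying this $J\leq1/\delta$ times, and using $K^{(4d+\delta)J}\leq KR^{2d}$, we obtain
\begin{equation}\label{eq:middle}
S(\ell_J)\lessapprox R^{2d}S(\ell_0)+\RD.
\end{equation}

\noindent\textit{The smallest scale.} Let $\tau\in\Theta(\ell_0)$, $P\in\cP_\tau$ and $\theta\subset\tau$. By \eqref{eq:box}, $\partial_y\Phi(\,\cdot\,;y_\theta)$ varies by $O(R^{1/2})$ on $3P$. Hence a tube of direction $\theta$ either contains $3P$ or appears in the sum \eqref{eq:tails} for every $z\in3P$. There are $\lessapprox1$ caps $\theta\subset\tau$, and so $\lessapprox1$ tubes of the first kind. By Cauchy--Schwarz and then \eqref{eq:holder},
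\begin{align*}
S(\ell_0)&\lessapprox\sum_{\tau\in\Theta(\ell_0)}\ \sum_{\substack{T\in\T\\ \theta(T)\subset\tau}}\ \sum_{\substack{P\in\cP_\tau\\ 3P\subset T}}\|Hf_T\|_{L^r(3P)}^2\|w\|_{L^\kappa(3P)}+\RD\\
&\lesssim\sum_{T\in\T}\|Hf_T\|_{L^r(T)}^2\|w\|_{L^\kappa(T)}+\RD.
\end{align*}
By \eqref{eq:decay} and \eqref{eq:num1},
\[
\|Hf_T\|_{L^r(T)}^2\lessapprox R^{(n+1)/r-(n-1)/2}\|f_T\|_2^2=R^{-2d}\|f_T\|_2^2.
\]
Together with \eqref{eq:top} and \eqref{eq:middle}, this proves the theorem.
\end{proof}

\section{Geometric preliminaries}

\subsection{Tubes through two cubes}

The first lemma says that two distant points essentially determine a tube; compare \cite[Lemma A.1]{BHR}.

\begin{lemma}\label{lem:two}
If $Q,Q'\subset B$ are $R^{1/2}$-cubes at distance at least $R/K^2$, then $\lessapprox1$ tubes meet both of them.
\end{lemma}

\begin{proof}
Let $z,z'$ be the centres of the cubes, and put
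\[
e\coloneqq\frac{z-z'}{|z-z'|},\qquad g(y)\coloneqq\frac{\Phi(z;y)-\Phi(z';y)}{|z-z'|}.
\]
If $T_{\theta,\omega}$ meets both cubes, then $\partial_y\Phi(z;y_\theta)$ and $\partial_y\Phi(z';y_\theta)$ are within $O(KR^{1/2})$ of $\omega$. So for each $\theta$ there are $\lessapprox1$ choices of $\omega$, and
\begin{equation}\label{eq:critical}
|\partial_yg(y_\theta)|\lesssim K^3R^{-1/2}.
\end{equation}

Now $g(y)$ is the average of $\langle\partial_z\phi(\,\cdot\,;y),e\rangle$ over the segment from $z'/\lambda$ to $z/\lambda$. Hence on $\B^{n-1}_{2\rho}$ we have
\[
\partial_yg=\partial^2_{yz}\phi(0;0)e+O(\rho),\qquad \partial^2_{yy}g=\partial^2_{yy}\langle\partial_z\phi(0;y),e\rangle|_{y=0}+O(\rho).
\]
Suppose that \eqref{eq:critical} holds for at least one $\theta$. As $R$ is large, the first identity and H1) force $e=\pm G(0;0)+O(\rho)$. By the second identity and H2), $\partial^2_{yy}g$ is then within $O(\rho)$ of a fixed invertible matrix. Thus $|\partial_yg(y)-\partial_yg(y')|\gtrsim|y-y'|$ on $\B^{n-1}_{2\rho}$. All the $y_\theta$ satisfying \eqref{eq:critical} therefore lie in a ball of radius $O(K^3R^{-1/2})$, and there are $\lessapprox1$ of them.
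\end{proof}

\subsection{A conditional bound for the number of directions}

This is the only place where the Kakeya hypothesis enters.

\begin{lemma}\label{lem:directions}
Assume $\bdK^*_{s\to s}(\phi;\beta)$. Let $\cQ$ be a set of $M$ $R^{1/2}$-cubes in $B$, and let $k\geq1$. Suppose that there are $L\geq1$ tubes of distinct directions, each meeting at least $k$ cubes of $\cQ$. Then
\[
L^{s-1}\,kR^{1/2}\lessapprox(M/k)^{s-1}R^\mu.
\]
\end{lemma}

\begin{proof}
To each of these tubes $T=T_{\theta,\omega}$ associate the thinner tube $T^\circ\coloneqq T^\circ_{y_\theta,\omega}$ of \eqref{eq:thin}. The resulting family is direction-separated. If $Q\in\cQ$ and $z=(x,t)\in T\cap Q$, then the point $\Gamma_{y_\theta}^{-1}(\omega,t)$ is within $O(KR^{1/2})$ of $z$, and $T^\circ$ contains a ball of radius $\sim R^{1/2}$ about that point. Hence $|T^\circ\cap K^2Q|\gtrsim R^{n/2}$. The dilates $K^2Q$ have overlap $\lessapprox1$. By H\"older's inequality and \eqref{eq:kakeya} with $\eps=\delta$,
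\[
LkR^{n/2}\lesssim\int\sum_{T^\circ}\chi_{T^\circ}\sum_{Q\in\cQ}\chi_{K^2Q}\lessapprox R^{(n+1)/(2s)+\beta/2}L^{1/s}(MR^{n/2})^{1-1/s}.
\]
Raising this to the power $s$ gives $L^{s-1}k^s\lessapprox M^{s-1}R^{(1+\beta s)/2}$, which is the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: setting up the argument}

From now on we assume $\bdK^*_{s\to s}(\phi;\beta)$.

\subsection{Induction-on-scale}

For any $R\in\{1,4,16,\dots\}$, define
\[
\tnorm{f}_R\coloneqq\Big(\sum_\theta|\theta|^{1-p/2}\|f\|_{L^2(\theta)}^p\Big)^{1/p},
\]
where the sum is over all $R^{-1/2}$-cubes in $\R^{n-1}$. This is the $L^p$ norm of the function that equals, on each $\theta$, the $L^2$ average of $f$ over $\theta$. Since $p\geq2$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\|f\|_{L^2(\B^{n-1})}\lesssim\tnorm{f}_{R'}\leq\tnorm{f}_R\leq\|f\|_p\qquad\text{for }R'\leq R.
\end{equation}

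\begin{proposition}\label{prop:induction}
For every $\eps>0$ there is a constant $\bdC_\eps\geq1$ such that
\begin{equation}\label{eq:induction}
\|Hf\|_{L^q(B)}\leq\bdC_\eps R^\eps\tnorm{f}_R
\end{equation}
for all $R\in\{1,4,16,\dots\}$ with $R\leq\rho\lambda$, all $R$-cubes $B$ and all $f\in L^2(\R^{n-1})$.
\end{proposition}

This implies Theorem~\ref{thm:main}. If $\rho\lambda\geq1$, then any ball of radius $R\in[1,\lambda]$ is covered by $O(1)$ cubes of an admissible side length at most $R$, and we apply \eqref{eq:induction} and \eqref{eq:jensen}. If $\rho\lambda<1$, then the ball has radius $O(1)$ and the trivial bound $\|Hf\|_\infty\lesssim\|f\|_{L^2(\B^{n-1})}$ suffices.

Fix $\eps$. We shall choose $\delta$ in terms of $\eps$, then a threshold $\bdR_\eps$, and last $\bdC_\eps$. No implicit constant depends on $\bdC_\eps$.

\medskip\noindent\textbf{Base case.} For $R\leq\bdR_\eps$, \eqref{eq:induction} follows from the same trivial bound once $\bdC_\eps$ is large enough.

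\medskip\noindent\textbf{Induction hypothesis.} Let $R>\bdR_\eps$, and assume that \eqref{eq:induction} holds at the scale $R'\coloneqq R/K^2$, which is again a power of $4$.

\medskip
Fix $B$ as in \S\ref{sec:notation}. We may assume that $f$ is supported in $\B^{n-1}_\rho$ and that $\tnorm{f}_R=1$, so that $\|f\|_2\lesssim1$.

\subsection{Reduction to a set of cubes}

We shall prove that there is a $C_0=C_0(n)\geq1$ such that, for every set $\cQ$ of $M\geq1$ $R^{1/2}$-cubes in $B$,
\begin{equation}\label{eq:goal}
\Big(\sum_{Q\in\cQ}\|Hf\|_{L^q(Q)}^2\Big)^{1/2}\lesssim M^{1/2-1/q}\big(\bdC_\eps(R')^\eps+K^{C_0}\big).
\end{equation}

This closes the induction. List the $R^{1/2}$-cubes of $B$ as $Q_1,Q_2,\dots$ in decreasing order of $\|Hf\|_{L^q(Q_i)}$. Applying \eqref{eq:goal} to the first $M$ of them gives
\[
\|Hf\|_{L^q(Q_M)}\lesssim M^{-1/q}\big(\bdC_\eps(R')^\eps+K^{C_0}\big).
\]
Take $q$th powers and sum over $M\leq R^{n/2}$ to obtain
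\[
\|Hf\|_{L^q(B)}\lesssim(\log R)^{1/q}\big(\bdC_\eps R^{\eps-2\delta\eps}+R^{C_0\delta}\big).
\]
With $\delta\coloneqq\min\{\eps/(2C_0),1/100\}$ and $\bdR_\eps$ large, this gives \eqref{eq:induction}.

\subsection{Two-ends decomposition}

Fix $\cQ$, and let $D$ range over the $R'$-cubes in $B$. Put
\[
\cQ_D\coloneqq\{Q\in\cQ:Q\subset D\},\qquad k_D(T)\coloneqq\#\{Q\in\cQ_D:Q\cap T\neq\varnothing\}.
\]
The sets $\cQ_D$ partition $\cQ$. For each tube $T$ that meets a cube of $\cQ$, choose a cube $D_T$ that maximises $k_D(T)$. For each $D$ and each $k\in\{1,2,4,\dots\}$, sort these tubes into the families
\[
\T[D]\coloneqq\{T:D\subset3D_T\},\qquad \T[D,k]\coloneqq\{T\notin\T[D]:k\leq k_D(T)<2k\}.
\]
A tube that belongs to none of these families misses every cube of $\cQ_D$. So by \eqref{eq:tails},
\begin{equation}\label{eq:split}
Hf=Hf_{\T[D]}+\sum_kHf_{\T[D,k]}+\RD\qquad\text{on each }Q\in\cQ_D.
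\end{equation}
We call the first term the \textit{concentrated part} and the second the \textit{two-ends part}.

\section{Proof of Theorem~\ref{thm:main}: key estimates}

\subsection{The concentrated part via induction-on-scale}

Write $f_D\coloneqq f_{\T[D]}$. By \eqref{eq:jensen}, \eqref{eq:orth} and the bounded overlap of the cubes $3\theta$,
\[
\tnorm{f_D}_{R'}^p\leq\tnorm{f_D}_R^p\lesssim\sum_\theta|\theta|^{1-p/2}\Big(\sum_{T\in\T[D]:\,\theta(T)=\theta}\|f_T\|_2^2\Big)^{p/2}.
\]
Each tube lies in at most $3^n$ of the families $\T[D]$, and $p/2\geq1$. Summing over $D$ and using \eqref{eq:orth} again, we get $\sum_D\tnorm{f_D}_{R'}^p\lesssim\tnorm{f}_R^p=1$. H\"older's inequality, the induction hypothesis and $q\geq p$ now give
\begin{equation}\label{eq:near}
\begin{split}
\Big(\sum_D\sum_{Q\in\cQ_D}\|Hf_D\|_{L^q(Q)}^2\Big)^{1/2}&\leq M^{1/2-1/q}\Big(\sum_D\|Hf_D\|_{L^q(D)}^q\Big)^{1/q}\\
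&\lesssim M^{1/2-1/q}\,\bdC_\eps(R')^\eps.
\end{split}
\end{equation}

\subsection{The two-ends part: analytic estimates}

Fix $D$ and $k$ such that $\T\coloneqq\T[D,k]$ is nonempty. Let $L$ be the number of directions that occur in $\T$. By \eqref{eq:orth} and H\"older's inequality over these $L$ caps,
\begin{equation}\label{eq:mass}
\sum_{T\in\T}\|f_T\|_2^2\lesssim\Sigma,\qquad\text{where}\quad\Sigma\coloneqq\big(LR^{-(n-1)/2}\big)^{1-2/p}.
\end{equation}
Since $\Sigma\geq R^{-n}$, we can absorb all terms $\RD$ into $\Sigma$.

For each $Q\in\cQ_D$, choose by duality a weight $w_Q\geq0$ on $Q$ with $\|w_Q\|_\kappa=1$ and $\int|Hf_\T|^2w_Q=\|Hf_\T\|_{L^r(Q)}^2$. Then $w\coloneqq\sum_{Q\in\cQ_D}w_Q$ satisfies $\|w\|_{L^\kappa(T)}\leq(2k)^{1/\kappa}$ for all $T\in\T$. Theorem~\ref{thm:weighted} gives
\begin{equation}\label{eq:Lr}
\sum_{Q\in\cQ_D}\|Hf_\T\|_{L^r(Q)}^2\lessapprox k^{1/\kappa}\,\Sigma.
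\end{equation}

Next, by \eqref{eq:tails}, only the tubes that meet $Q$ contribute on $Q$. Integrating \eqref{eq:hormander} over a $t$-interval of length $R^{1/2}$ and using \eqref{eq:orth}, we find
\begin{equation}\label{eq:L2}
\sum_{Q\in\cQ_D}\|Hf_\T\|_{L^2(Q)}^2\lesssim R^{1/2}\sum_{Q\in\cQ_D}\ \sum_{\substack{T\in\T\\ T\cap Q\neq\varnothing}}\|f_T\|_2^2+\RD\lesssim kR^{1/2}\,\Sigma.
\end{equation}

Apply H\"older's inequality on each cube and then in the sum over $Q$. By \eqref{eq:num1} we have $\vartheta/\kappa=1-2/q$, so \eqref{eq:Lr} and \eqref{eq:L2} combine to give
\begin{equation}\label{eq:Lq}
\sum_{Q\in\cQ_D}\|Hf_\T\|_{L^q(Q)}^2\lessapprox k^{1-2/q}(kR^{1/2})^{1-\vartheta}\big(LR^{-(n-1)/2}\big)^{1-2/p}.
\end{equation}

\subsection{The two-ends part: counting directions}

We use the double-counting form of Bourgain's bush argument \cite{BourgainKak}, as in \cite[Lemma 4.4]{BHR}. Let $T\in\T$. It meets at least $k$ cubes of $\cQ_D$ and so, by maximality, at least $k$ cubes of $\cQ_{D_T}$. Since $D\not\subset3D_T$, the distance from $D$ to $D_T$ is at least $R/K^2$. Thus $T$ meets both cubes in at least $k^2$ of the pairs $(Q,Q')\in\cQ^2$ to which Lemma~\ref{lem:two} applies. There are at most $M^2$ such pairs, so
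\begin{equation}\label{eq:bush}
L\leq\#\T\lessapprox(M/k)^2.
\end{equation}
Selecting one tube of $\T$ in each direction and applying Lemma~\ref{lem:directions}, we also have
\begin{equation}\label{eq:kak}
L^{s-1}\,kR^{1/2}\lessapprox(M/k)^{s-1}R^\mu.
\end{equation}

\subsection{Concluding the proof}

Raise \eqref{eq:bush} to the power $b_1$ and \eqref{eq:kak} to the power $1-\vartheta$, and multiply. Both powers lie in $[0,1]$. By \eqref{eq:num2}, the result is
\[
L^{1-2/p}(kR^{1/2})^{1-\vartheta}\lessapprox(M/k)^{1-2/q}R^{\frac{n-1}{2}(1-2/p)}.
\]
When this is inserted into \eqref{eq:Lq}, the powers of $k$ and $R$ cancel and we are left with
\begin{equation}\label{eq:far}
\sum_{Q\in\cQ_D}\|Hf_{\T[D,k]}\|_{L^q(Q)}^2\lessapprox M^{1-2/q}.
\end{equation}
There are $O(K^{2n}\log R)\lessapprox1$ pairs $(D,k)$ with $\T[D,k]$ nonempty. Hence \eqref{eq:split}, \eqref{eq:near}, \eqref{eq:far} and the triangle inequality give \eqref{eq:goal}. This proves Proposition~\ref{prop:induction}, and with it Theorem~\ref{thm:main}. \qed

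\end{document}
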